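\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coroA}[theo]{Corollary}
\newtheorem{propA}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\Z}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Almost sure behaviour of discretizations of generic diffeomorphisms}
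\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Can the volume be recovered from round-off simulations of a conservative diffeomorphism by averaging over the initial point? For a $C^1$-generic conservative diffeomorphism of $\T^n$, $n\ge2$, we show that these averages do not converge. Given any invariant measure, there are arbitrarily fine grids on which a single cycle of the discretization is as close as we like to this measure, and attracts a proportion of the grid as close as we like to $1$. This extends a theorem of Guih\'eneuf from Baire-generic to Lebesgue almost all initial points, with orders of discretization independent of the point, and disproves his conjecture about the averaged measures. The statement for all initial points, which holds for generic homeomorphisms, fails on an open set of diffeomorphisms.
\end{abstract}

\maketitle
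\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the long-term statistics of a conservative diffeomorphism whose orbits are computed with a fixed number of digits. Throughout, $n\ge2$ and $\T^n=\R^n/\Z^n$. We write $E_N=(\frac1N\Z^n)/\Z^n$ for the uniform grid of order $N$, and $P_N:\T^n\to E_N$ for a nearest point projection.

\begin{definition}
The \emph{discretization} of a map $f$ of $\T^n$ is $f_N=P_N\circ f_{|E_N}$. The \emph{basin} of a cycle $\omega$ of $f_N$ is the set of grid points whose orbit ends in $\omega$, and $\mu_\omega$ is the uniform probability on $\omega$. For $x\in\T^n$ we put $\mu_x^{f_N}=\mu_\omega$, where $\omega$ is the cycle whose basin contains $P_N(x)$. The average of $\mu_x^{f_N}$ over $x\in E_N$ is denoted by $\mu_{\T^n}^{f_N}$.
\end{definition}

Let $\M(f)$ be the set of $f$-invariant probability measures, with the weak-* topology. It contains every limit point of these measures as $N\to\infty$. The question is which of its elements do occur, and for how many initial points. The following was known.

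\begin{theorem}[Guih\'eneuf \cite{G15,G18}]\label{known}
\leavevmode
\begin{enumerate}[(i)]
\item For a generic conservative homeomorphism $f$ and every $\mu\in\M(f)$, there are orders $N_k\to\infty$ such that $\mu_x^{f_{N_k}}\to\mu$ for all $x\in\T^n$.
\item For a generic $f\in\Diff^1(\T^n,\Leb)$, a Baire-generic point $x$ and every $\mu\in\M(f)$, there are orders $N_k\to\infty$, depending on $x$, such that $\mu_x^{f_{N_k}}\to\mu$.
\end{enumerate}
\end{theorem}

The second statement gives no lower bound on the size of the basins. Accordingly, \cite{G18} asks for a version valid for Lebesgue almost every $x$, and leaves the behaviour of $\mu_{\T^n}^{f_N}$ open. In the introduction of \cite{G19}, Guih\'eneuf conjectures that in the $C^1$ case the global dynamics of the discretizations tends to the physical dynamics, the expected limit of $\mu_{\T^n}^{f_N}$ being $\Leb$. Our main result settles both points.

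\begin{theo}\label{main}
For a generic $f\in\Diff^1(\T^n,\Leb)$ and every $\mu\in\M(f)$, there are orders $N_k\to\infty$ and cycles $\omega_k$ of $f_{N_k}$ such that
\[\mu_{\omega_k}\longrightarrow\mu\qquad\text{and}\qquad \frac{\#\{\text{basin of }\omega_k\}}{\#E_{N_k}}\longrightarrow1.\]
The orders may be required to lie in any infinite set $\mathcal N$ fixed before $f$, for instance the powers of $10$.
\end{theo}

\begin{coroA}\label{coro}
A generic $f\in\Diff^1(\T^n,\Leb)$ has the following properties.
\begin{enumerate}[(i)]
\item The set of limit points of $(\mu_{\T^n}^{f_N})_N$ is $\M(f)$. In particular this sequence diverges.
\item There is a set $X\subset\T^n$ of full Lebesgue measure such that, for every $\mu\in\M(f)$, one sequence $N_k\to\infty$ gives $\mu_x^{f_{N_k}}\to\mu$ for all $x\in X$.
\end{enumerate}
\end{coroA}

Thus the conjecture is false. This includes the open set of Anosov diffeomorphisms, where a generic map has $\Leb$ as its only physical measure. Theorem~\ref{main} also implies Theorem~\ref{known}(ii). The full analogue of Theorem~\ref{known}(i), on the other hand, does not hold.

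\begin{propA}\label{counter}
There is a nonempty open subset of $\Diff^1(\T^n,\Leb)$ in which every $f$ has a fixed point $p$ with $\mu_p^{f_N}\to\delta_p$ as $N\to\infty$.
\end{propA}

We obtain no information on the frequency of the orders $N_k$, on the rate at which the basins fill the grid, or on the $C^r$ topology for $r>1$.

\medskip
Two features of the proof come from \cite{G18}: the reduction to a perturbation lemma, and the use of linear cocycles to make discrete orbits merge. The main new tool is a connecting lemma (Proposition~\ref{net}) which produces, at every small scale $r$, a pseudo-orbit that is both $r$-separated and $O(r)$-dense. Its model is the approximation of conservative maps by cyclic permutations, due to Lax and Alpern \cite{Lax,Alp}. We make this scheme compatible with the $C^1$ topology by random sampling, borrowing the union bound over cuts from Karger \cite{Kar} and the counting of disjoint configurations from Erd\H os and Tetali \cite{ET}.

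\section{Reduction to a perturbation lemma and outline of the proof}

We fix a distance $\dist$ defining the weak-* topology. A generic $f\in\Diff^1(\T^n,\Leb)$ has the following properties.
\begin{enumerate}[(G1)]
\item For every $k\ge1$, the number $1$ is not an eigenvalue of $Df^k$ at any fixed point of $f^k$ \cite{Rob}.
\item Every ergodic measure is a limit of measures carried by periodic orbits (Ma\~n\'e's ergodic closing lemma; see \cite[Theorem 4.5]{AB}).
\item The transverse homoclinic points of each hyperbolic periodic orbit are dense in $\T^n$ \cite[Th\'eor\`eme 1.3]{BC}.
\end{enumerate}
We also need the conservative version of \cite[Theorem 3.5(a)]{ABC}. As that paper deals with the non-conservative case, we give the argument in Appendix~\ref{appper}.

\begin{lemma}\label{periodic}
For a generic $f\in\Diff^1(\T^n,\Leb)$, the measures carried by hyperbolic periodic orbits are dense in $\M(f)$.
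\end{lemma}

Let $\mathcal R$ be the residual set on which all these properties hold. Theorem~\ref{main} reduces to the following statement.

\begin{lemma}[Perturbation lemma]\label{perturb}
Let $f\in\mathcal R$, $\mu\in\M(f)$, $\eps>0$, and let $\mathcal V$ be a neighbourhood of $f$. For every large $N$, there is a nonempty open subset of $\mathcal V$ consisting of maps $g$ for which $g_N$ has a cycle $\omega$ with $\dist(\mu_\omega,\mu)<\eps$ and with at least $(1-\eps)N^n$ points in its basin.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(\nu_j)$ be dense among the probability measures on $\T^n$. Let $\mathcal S_{j,k}$ be the set of maps $f$ such that
\begin{itemize}
\item either $\dist(\nu_j,\M(f))>1/k$,
\item or, for some $N\in\mathcal N$ with $N\ge k$, the map $f_N$ has a cycle $\omega$ with $\dist(\mu_\omega,\nu_j)<2/k$ and with at least $(1-1/k)N^n$ points in its basin.
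\end{itemize}
The first condition is open, since $\M(f)$ is upper semicontinuous in $f$. If $f\in\mathcal R$ does not satisfy it, Lemma~\ref{perturb} gives open subsets of $\mathcal S_{j,k}$ arbitrarily close to $f$. So the interior of $\mathcal S_{j,k}$ is dense. If $f$ lies in all these sets and $\mu\in\M(f)$, choose for each $k$ a measure $\nu_j$ within $1/k$ of $\mu$. The second condition then provides $N_k$ and $\omega_k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro}]
Part (i) is immediate, as $\M(f)$ contains both $\Leb$ and periodic measures. For (ii), take a sequence $(\mu_i)$ accumulating on all of $\M(f)$. Choose increasing orders $N_i$ and cycles $\omega_i$ such that $\dist(\mu_{\omega_i},\mu_i)\le2^{-i}$ and such that the open set
\[X_i=\operatorname{int}P_{N_i}^{-1}(\text{basin of }\omega_i)\]
has measure at least $1-2^{-i}$. By the Borel--Cantelli lemma, $X=\liminf X_i$ has full measure. Given $\mu$, use any subsequence along which $\mu_i\to\mu$.
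\end{proof}

Along any subsequence, $\limsup X_i$ is a $G_\delta$ set of full measure, hence residual. Using countably many subsequences, we recover Theorem~\ref{known}(ii).

\begin{proof}[Proof of Proposition~\ref{counter}]
Consider the maps having a fixed point $p$ at which $Df(p)-\Id$ is invertible and has norm less than $1$ as an operator on $(\R^n,|\cdot|_\infty)$. They form an open set, which is nonempty by Lemma~\ref{bump} below. For $x=P_N(p)$ and $N$ large,
\[|f(x)-x|_\infty=|(Df(p)-\Id)(x-p)|_\infty+o(1/N)<1/(2N).\]
So $x$ is fixed by $f_N$, and $\mu_p^{f_N}=\delta_x\to\delta_p$.
\end{proof}

\step{Outline of the proof of Lemma~\ref{perturb}.}
A $C^1$-small perturbation can move all grid points independently, but only by a small fraction of the mesh. It can move a set of points by many meshes if these points are far apart. We use both possibilities.

In Section~\ref{secnet} we build a long orbit $H$ whose points are $L$ meshes apart and which comes within $KL$ meshes of most points of the torus. It matters that $K$ does not depend on $L$. In Section~\ref{secproof} we make $H$ end on a cycle whose measure is close to $\mu$.

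It remains to send most of the grid to $H$, which is done in Section~\ref{seccatch}. We go backwards through a Rokhlin tower. At each level, the first kind of perturbation enlarges the set of points leading to $H$ by an amount proportional to its boundary. Keeping $H$ intact costs a bounded number of points per point of $H$. When $L$ is large, the gain exceeds the cost until the level is almost full.

\step{Conventions.}
In Sections~\ref{seclin}--\ref{secproof} and Appendix~\ref{appdist}, $f\in\mathcal R$ and a small $\delta>0$ are fixed. A conservative diffeomorphism is \emph{small} if it is $\delta$-close to the identity in the $C^1$ topology. We fix $M\ge2$ bounding $\|Dg^{\pm1}\|$ whenever $g$ is obtained by composing $f$ on the right with at most five small maps. The letters $C$ and $c$ denote positive constants depending only on $n$, $M$ and $\delta$.

\section{Discretizations with slack and linear cocycles}\label{seclin}

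We start with the standard local perturbation, which we call a \emph{bump} of radius $\rho$.

\begin{lemma}\label{bump}
Let $x\in\T^n$, $0<\rho<1/4$, $b\in\R^n$, and let $P$ be a traceless matrix. If $\eta=|b|/\rho+\|P\|$ is small enough in terms of $n$, there is a smooth conservative diffeomorphism $\phi$, supported in $B(x,\rho)$ and equal to $y\mapsto x+e^P(y-x)+b$ on $B(x,\rho/2)$, such that
\[\|D\phi-\Id\|+\rho\|D^2\phi\|\le C_n\eta.\]
It depends continuously on $(b,P)$. We take $P=0$ unless otherwise stated.
\end{lemma}

\begin{proof}
For any antisymmetric matrix of functions $(a_{ij})$, the field $X_i=\sum_j\partial_ja_{ij}$ is divergence free. Take $x$ as origin. The constant field $b$ comes from $a_{ij}=(b_iy_j-b_jy_i)/(n-1)$, and the field $Py$ from $a_{ij}=((Py)_iy_j-(Py)_jy_i)/n$. Multiply these potentials by a cut-off function equal to $1$ on $B(x,3\rho/4)$, and compose the two time-one maps.
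\end{proof}

In this section and the next we use \emph{grid units}: the torus is $\R^n/N\Z^n$ and the grid consists of its integer points. Fix $\theta\in(0,1/4)$, small in terms of $n$, $M$ and $\delta$.

\begin{definition}
The \emph{graph} of $g$ has the grid points as vertices, and an arrow $x\to y$ whenever $|g(x)-y|_\infty\le\frac12+\theta$.
\end{definition}

\begin{lemma}\label{slack}
Suppose $\|Dg^{\pm1}\|\le M$, and let $\omega$ be a simple closed path in the graph of $g$. There is a small $\phi$ such that, for every $g'$ near $g\circ\phi$, the path $\omega$ is a cycle of $g'_N$ whose basin contains every vertex from which a path leads to $\omega$.
\end{lemma}

\begin{proof}
Select one arrow $x\to\sigma(x)$ at each such vertex: the arrow of $\omega$ if $x\in\omega$, and otherwise the first arrow of a shortest path to $\omega$. There is a point $p_x$ with $|p_x-\sigma(x)|_\infty<\frac12$ and $|p_x-g(x)|_\infty\le2\theta$. A bump of radius $1/3$ sends $x$ to $g^{-1}(p_x)$. These bumps have disjoint supports, and they are small by the choice of $\theta$. The strict inequalities persist for nearby maps.
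\end{proof}

For a set $S$ of integer points, let
\[\widehat S=S+\big[-\tfrac{1+\theta}2,\tfrac{1+\theta}2\big]^n,\]
and let $\partial S$ be the set of integer points outside $S$ at distance $1$ from $S$. Suppose that $g$ preserves volume and that, for each integer point $x$, the random vector $u(x)$ is uniform on $[-\frac12,\frac12]^n$. No independence is assumed. As the unit cubes tile the space,
\begin{equation}\label{average}
\mathbf E\,\#\{x: g(x+u(x))\in\widehat S\}=\vol(\widehat S)\ge\#S+\tfrac\theta2\,\#\partial S.
\end{equation}

The next lemma plays the role of the linear statement of \cite{G18}. The slack $\theta$ makes it much easier to prove, and gives a rate.

\begin{lemma}\label{funnel}
For every $\ell$ there is $R_\ell$ with the following property. Let $A_1,\dots,A_\ell$ be matrices with $|\det A_t|=1$ and $\|A_t^{\pm1}\|\le M$. There are vectors $w_t$ and sets $S_0,\dots,S_\ell\subset\Z^n\cap B(0,R_\ell)$, all containing $0$, such that $S_\ell=\{0\}$, $\#S_0\ge(\theta\ell)^n$ and, for $1\le t\le\ell$,
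\[|A_tw_t|_\infty\le\tfrac{1+\theta}2,\qquad A_t(S_{t-1}+w_t)\subset\widehat S_t.\]
\end{lemma}

\begin{proof}
Start with $S'_\ell=\{0\}$. Given $S'_t$, the equality in \eqref{average} provides $u_t\in[-\frac12,\frac12]^n$ such that the set $S'_{t-1}=\{x\in\Z^n:A_t(x+u_t)\in\widehat{S'_t}\}$ has at least $\vol(\widehat{S'_t})$ points. The Brunn--Minkowski inequality gives $(\#S'_{t-1})^{1/n}\ge(\#S'_t)^{1/n}+\theta$. By induction, the sets $S'_t$ are bounded in terms of $\ell$ and $M$.

Now pick $b_0\in S'_0$, and successively $b_t\in S'_t$ with $|A_t(b_{t-1}+u_t)-b_t|_\infty\le\frac{1+\theta}2$. Put $S_t=S'_t-b_t$ and $w_t=b_{t-1}+u_t-A_t^{-1}b_t$.
\end{proof}

\section{Attracting most of the grid to a dense orbit}\label{seccatch}

\begin{prop}\label{catch}
Given $\eps\in(0,\frac1{10})$ and $K\ge1$, there is $R$ such that, for every large $L$ and every finite set $\Sigma\subset\T^n$, there are a neighbourhood $O$ of $\Sigma$ and $\eta>0$ for which the following holds when $N$ is large.

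Let $g$ be a conservative diffeomorphism with $\|Dg^{\pm1}\|\le M$, uniformly $\eta$-close to $f$ on $\T^n$. Let $H\subset E_N$ be a segment of orbit of $g$ ending in $O$. Assume that, in grid units,
\begin{enumerate}[(a)]
\item the points of $H$ are at least $L$ apart;
\item every point outside $O$ is within $KL$ of $H$;
\item $|g(h+v)-g(h)-Dg(h)v|\le\theta/4$ for $h\in H\setminus O$ and $|v|\le R$.
\end{enumerate}
Then there is a composition $\phi$ of two small maps, equal to the identity on $O$, such that in the graph of $g\circ\phi$ the segment $H$ is a path, and at least $(1-4\eps)N^n$ vertices have a path to $H$.
\end{prop}

\begin{proof}
Integers $k$ and $\ell$ and the radius $R$ will be chosen below, in terms of $\eps$ and $K$ but not of $L$. Fix an integer $t_*\ge\ell(L^n+1)/\eps$.

\step{Step 1: a tower.}
By (G1), the periodic points of $f$ form a countable set. Rokhlin's lemma gives a measurable set whose preimages of orders $0,\dots,t_*$ are disjoint and cover measure more than $1-\eps/2$. Take a large compact subset of it avoiding the orbits of the points of $\Sigma$, and two close open neighbourhoods $U'\Subset U$ of this compact set. We can arrange that the sets $U_t=f^{-t}(U)$, $0\le t\le t_*$, have disjoint closures that avoid $\Sigma$, and that $(t_*+1)\Leb(U')\ge1-\eps$. In particular $\Leb(U)\le2\Leb(U')$. Let $O$ be the complement of these closures, and put
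\[U'_t=f^{-t}(U'),\qquad W=N^n\Leb(U'),\qquad \nu=W/L^n.\]

We define $\phi$ successively on $U_1,U_2,\dots$, together with sets $\B_t\subset E_N\cap U_t$ of vertices having a path to $H$. We start from $\B_0=\emptyset$. All new points will either lie in $U'_t$, or have their image under $g$ at bounded distance from points chosen at the previous level. So, for $\eta$ small and $N$ large, everything takes place in an arbitrarily small neighbourhood of $\overline{U'_t}$ in $\T^n$.

\step{Step 2: an ordinary move.}
Suppose $\B_{t-1}$ is given. Let $Y$ be the $1$-periodic triangle wave with range $[-\frac12,\frac12]$, and put $a=N/\lfloor\sqrt N\rfloor$. For $\xi\in[0,1]^n$ define a vector field by
\[u_\xi(x)_i=Y(x_{i+1}/a+\xi_i)\qquad(\text{indices mod }n).\]
If $\xi$ is uniform, then each $u_\xi(x)$ is uniform on $[-\frac12,\frac12]^n$. By \eqref{average}, we can fix $\xi$ so that the set
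\[\B^*=\{x\in E_N: g(x+u_\xi(x))\in\widehat{\B}_{t-1}\}\]
has at least $\#\B_{t-1}+\frac\theta2\#\partial\B_{t-1}$ points.

Replace $Y$ by a fixed smooth function of mean zero, uniformly very close to it. The field then has the form $\sum_j\partial_ja_{ij}$ with periodic antisymmetric potentials of size $O(a)$. Multiply them by a cut-off function, independent of $N$ as a function on $\T^n$, which is compactly supported in $U_t$ and equals $1$ near $\overline{U'_t}$. In grid units its gradient is $O(1/N)$, and $a/N\to0$. Hence the time-one map $\tau$ of the resulting field is conservative, moves points by at most $C$, and satisfies $\|D\tau-\Id\|\to0$ as $N\to\infty$. Moreover $|g(\tau(x))-g(x+u_\xi(x))|_\infty\le\theta/2$ for $x\in\B^*$.

For each $h\in H$ in the support of $\tau$, send $\tau(h)$ back to $h$ by a small bump of radius $\rho=C$. These bumps have disjoint supports when $L$ is large, and by (a) there are at most $C\nu$ of them. On $U_t$, let $\phi$ be $\tau$ followed by these bumps. Let $\B_t$ be $\B^*$ minus the points $x$ for which $\tau(x)$ lies in the support of a bump. Then $\phi$ fixes $H\cap U_t$, each point of $\B_t$ has an arrow to $\B_{t-1}$, and
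\begin{equation}\label{gain}
\#\B_t\ge\#\B_{t-1}+\tfrac\theta2\#\partial\B_{t-1}-C_0\nu,
\end{equation}
where $C_0$ depends only on $n$, $M$ and $\delta$.

\step{Step 3: gaining $\nu$ points.}
Suppose that $\#\B_t\le(1-\eps)W$ and $t\le t_*-\ell$. We show how to gain at least $\nu$ points in at most $\ell$ moves.

For $N$ large, $U'_t$ contains disjoint lattice cubes of side $q=\lceil5KL\rceil$ which together hold at least $(1-\eps/2)W$ grid points. Put $\alpha=\eps/(8(6K)^n)$. At least $\eps W/(4q^n)\ge2\alpha\nu$ of these cubes contain at least $\eps q^n/4$ points outside $\B_t$, and $\eps q^n/4\ge k$ when $L$ is large. One of two cases occurs.

\emph{First case: at least $\alpha\nu$ of these cubes contain at least $k$ points of $\B_t$.} We use the isoperimetric inequality in a lattice cube \cite{BL}: if a subset and its complement both have at least $k$ points, they are joined by at least $ck^{1-1/n}$ edges. It gives $\#\partial\B_t\ge c\alpha k^{1-1/n}\nu$. We choose $k$ so large that, by \eqref{gain}, one ordinary move gains $\nu$ points.

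\emph{Second case: at least $\alpha\nu$ cubes contain fewer than $k$ points of $\B_t$.} By (b), each of them contains a point $h\in H$ at distance at least $L$ from its complement. Keep $J$ of these cubes, with $\alpha\nu/2\le J\le\nu$, for which $h$ is not among the first $\ell$ points of $H$. Discard the points of $\B_t$ in these cubes, and make $\ell$ ordinary moves with the remaining set.

Let $h^j=g^{-j}(h)\in H$. Choose $R\ge\rho$ so that $R\ge R_\ell+|w_i|$ in Lemma~\ref{funnel}. After $j\le\ell$ moves, the set we are following is at distance at least $M^{-\ell}L-C\ell$ from $h^j$, which exceeds $10R$ for $L$ large. We may therefore change the bumps at the points $h^j$ without affecting it.

Apply Lemma~\ref{funnel} to the matrices $A_i=Dg(h^{\ell-i+1})$. For $j=\ell-i+1$, use at $\tau(h^j)$ a bump of radius $4R$ with translation vector $h^j+w_i-\tau(h^j)$. This vector has norm at most $C$, so the bump is small. For $v\in S_{i-1}$ we now have $\phi(h^j+v)=h^j+v+w_i+o(1)$ as $N\to\infty$. By (c), there is an arrow from $h^j+v$ to a point of $h^{j-1}+S_i$, and there is still an arrow from $h^j$ to $h^{j-1}$.

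So we may add the $J$ disjoint sets $h^\ell+S_0$ to $\B_{t+\ell}$. This gives
\[\#\B_{t+\ell}\ge\#\B_t+J\big((\theta\ell)^n-k\big)-\ell C_0\nu.\]
Since $n\ge2$, we can choose $\ell$ so that the right-hand side is at least $\#\B_t+\nu$. At the intermediate levels, the number of points is at least $\#\B_t-(k+\ell C_0)\nu$.

\step{Step 4: counting.}
Apply Step 3 whenever $\#\B_t\le(1-\eps)W$, and make an ordinary move otherwise. The threshold $(1-\eps)W$ is passed after at most $\ell L^n$ moves. From then on, up to level $t_*-\ell$,
\[\#\B_t\ge(1-\eps)W-(k+(\ell+1)C_0)\nu\ge(1-2\eps)W\]
if $L$ is large. The number of these levels is at least $(1-\eps)(t_*+1)$. Summing over them gives at least $(1-4\eps)N^n$ points. Finally, the maps $\tau$ together form one small map, and the bumps another.
\end{proof}

\section{A connecting lemma with separation and density}\label{secnet}

Let $T$ be a large integer. In the notation $e^{O(T)}$, the implied constant depends only on $n$, $M$ and $\delta$. Let $F$ be the set of periodic points of $f$ of period at most $2T$. By (G1), it is finite and there is $c_T>0$ such that
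\begin{equation}\label{nonrec}
d(f^k(x),x)\ge c_T\,d(x,F)\qquad(x\in\T^n,\ 1\le k\le2T).
\end{equation}

We will need orbits along which a small push has a large effect. This is measured by
\[D_T(g,x)=\max_{0\le i\le j\le T}\|Dg^{j-i}(g^i(x))\|.\]
The next lemma is proved in Appendix~\ref{appdist}.

\begin{lemma}\label{distortion}
For $T$ large there is $R_0$ such that, for every sufficiently small $s>0$, there is a smooth small map $\phi$ with the following properties. It moves points by at most $s$, it satisfies $\|D^2\phi\|\le C/s$, and $g=f\circ\phi$ satisfies $D_T(g,x)\ge T^{10}$ whenever $d(x,F)\ge R_0s$.
\end{lemma}

Given a small scale $r$, let $g$ be the map provided by this lemma for $s=e^{T^3}r$. As $r\to0$, uniformly for $d(x,y)\le s$,
\begin{equation}\label{modulus}
\|Dg(x)-Dg(y)\|\le C\,d(x,y)/s+o(1).
\end{equation}
In particular,
\begin{equation}\label{flat}
Dg\text{ varies by at most }\beta=e^{-T^2}\text{ on each ball of radius }e^{T^2}r.
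\end{equation}

\begin{prop}\label{net}
For $T$ large there are $K=e^{O(T)}$ and $R_1$ such that the following holds for all small $r$. Let $\Omega\subset\T^n$ be a finite set with at most two points in each ball of radius $e^{T^2}r$. Let $x_*\in\Omega$ satisfy $d(x_*,F)>R_1r$ and $d(g^{-t}(x_*),\Omega)\ge Kr$ for $1\le t\le T$. Then there is a sequence $h_0,\dots,h_J=x_*$ such that
\begin{enumerate}[(a)]
\item $d(g(h_i),h_{i+1})\le CT^{-1/n}r$ for $i<J$;
\item $h_0,\dots,h_{J-1}$ are at distance at least $r$ from one another and from $\Omega$;
\item every $x$ with $d(x,F)>R_1r$ is within $Kr$ of some $h_i$.
\end{enumerate}
\end{prop}

We use two combinatorial results.

\smallskip\noindent\emph{The Lov\'asz local lemma} (\cite[Lemma 5.1.1]{AS}, with weights twice the probabilities). Consider finitely many events, each determined by some of the coordinates of a product probability space. Suppose that, for each event, the probabilities of the events sharing a coordinate with it, itself included, have sum at most $1/4$. Then with positive probability none of them occurs.

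\smallskip\noindent\emph{Hoffman's circulation theorem} \cite[Theorem 11.2]{Sch}. Give each arc of a finite directed graph an integer lower bound and an integer or infinite capacity at least as large. An integer circulation respecting these bounds exists if, for every set of nodes, the sum of the lower bounds of the entering arcs is at most the sum of the capacities of the leaving arcs.

\begin{proof}[Proof of Proposition~\ref{net}]
We take $r$ as unit of length and put
\[m=T^2,\qquad V=T^9.\]
In this proof, \emph{bounded} means bounded independently of $r$ and $\Omega$, for fixed $T$. By \eqref{nonrec} and Lemma~\ref{distortion}, there is a neighbourhood $Z$ of $F$, of bounded radius, such that
\begin{equation}\label{outside}
D_T(g,x)\ge T^{10}\quad\text{and}\quad d(g^k(x),x)\ge e^{T^2}\qquad(x\notin Z,\ 1\le k\le2T).
\end{equation}

\step{Step 1: routes.}
For a point $x$, put $A_t=Dg^{T-t}(g^t(x))$ and $\Gamma=\sum_{t=1}^TA_tA_t^*$. The eigenvalues of $\Gamma$ lie between $1$ and $e^{O(T)}$. If $1\le i<j\le T$ and $P=Dg^{j-i}(g^i(x))$, then $A_i=A_jP$, so
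\[\det\Gamma\ge\det(PP^*+\Id)\ge\|P\|^2.\]
Hence $\sqrt{\det\Gamma}\ge T^{10}/M$ for $x\notin Z$.

Define a continuous Riemannian metric by $\|\xi\|_{g^T(x)}^2=\kappa(x)\langle\Gamma^{-1}\xi,\xi\rangle$, where $\kappa(x)$ is chosen so that the unit ball of this norm has volume $V$. Then $\kappa(x)\ge cT^{2/n}$ for $x\notin Z$. This metric is within a factor $e^{O(T)}$ of the Euclidean one. By \eqref{flat}, on any set of diameter $e^{O(T)}$ it is constant up to a factor $1+e^{O(T)}\beta$. Distances are Euclidean unless we say otherwise.

Let $v\notin Z$ and $v'=g^T(v)+\xi$ with $\|\xi\|_{g^T(v)}\le7$. Using the matrices attached to $x=v$, put $u_t=A_t^*\Gamma^{-1}\xi$. Then $\sum A_tu_t=\xi$ and $\sum|u_t|^2=\langle\Gamma^{-1}\xi,\xi\rangle\le CT^{-2/n}$. Define
\[J_t(v)\xi=\sum_{i=1}^tDg^{t-i}(g^i(v))u_i,\qquad x_t=g^t(v)+J_t(v)\xi.\]
We have $x_0=v$ and $x_T=v'$, and by \eqref{flat},
\[d(g(x_{t-1}),x_t)\le|u_t|+e^{O(T)}\beta\le CT^{-1/n}.\]
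We call $(x_0,\dots,x_{T-1})$ the \emph{route} from $v$ to $v'$.

The point $x_t$ is within $e^{O(T)}$ of both $g^t(v)$ and $g^{t-T}(v')$. By \eqref{outside}, the points of a route, or of two consecutive routes, are therefore at least $1$ apart. If $K=e^{O(T)}$ is large enough, every route to $x_*$ stays at distance at least $1$ from $\Omega$.

\step{Step 2: random hubs and their conflicts.}
Take a Poisson process of intensity $m/V$ on the complement of $Z$, and call its points \emph{hubs}. The expected number of hubs joined by a route to or from a given point is at most $Cm$. We claim that, for every point $p$,
\begin{equation}\label{passing}
\mathbf E\,\#\{\text{routes between hubs passing within $1$ of }p\}\le CTm^2/V.
\end{equation}
Fix $t$ and let $\bar v=g^{-t}(p)$. If $d(x_t,p)\le1$, then $v$ is within $e^{O(T)}$ of $\bar v$. By \eqref{flat}, it follows that $\|\xi\|_{g^T(\bar v)}\le8$ and $g^t(v)\in B(p-J_t(\bar v)\xi,2)$. As $g$ preserves volume, these pairs $(v,\xi)$ have measure at most $CV$. Multiplying by $(m/V)^2$ and summing over $t$ gives \eqref{passing}.

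A \emph{conflict} is the set of hubs involved in one of the following configurations:
\begin{itemize}
\item two routes between hubs, with four distinct endpoints, containing points less than $1$ apart;
\item a route between hubs and a route from a third hub to $x_*$, containing points less than $1$ apart;
\item a route between hubs passing at distance less than $1$ from $\Omega$.
\end{itemize}
Let $\A$ be a set of diameter $e^{O(T)}$ disjoint from $Z$, and let $\lambda=m\vol(\A)/V$. Assume $\lambda\ge1$. We estimate the expected number of conflicts having a hub in $\A$, using \eqref{passing} and the Mecke formula \cite[Theorem 4.4]{LP}.

The first type contributes at most $\lambda\cdot Cm\cdot T\cdot CTm^2/V=C\lambda/T$. The second contributes at most $Cm\cdot T\cdot CTm^2/V=C/T$. For the third, the routes concerned stay within $e^{O(T)}$ of the sets $g^j(\A)$, $|j|\le T$. So only $CT$ points of $\Omega$ matter, and the contribution is at most $C/T$.

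By the same formula, the probability that $j$ pairwise disjoint conflicts each have a hub in $\A$ is at most $(C\lambda/T)^j/j!$. Call $\A$ \emph{poor} if it contains at most $\lambda/2$ hubs, or if at least $\lambda/16$ pairwise disjoint conflicts each have a hub in it. Adding the lower tail of the Poisson law, we get for $T$ large
\begin{equation}\label{poor}
\mathbf P(\A\text{ is poor})\le2e^{-\lambda/16}.
\end{equation}

Choose a maximal family of pairwise disjoint conflicts and delete all their hubs. The \emph{surviving} hubs contain no conflict. A set $\A$ that is not poor contains at least $\lambda/4$ of them.

\step{Step 3: cells and cuts.}
Take a maximal $1$-separated set for the Riemannian distance, and an associated Borel partition into Voronoi \emph{cells}. Each cell has Riemannian diameter at most $2$ and volume between $cV$ and $CV$. Two cells are \emph{adjacent} if their closures meet. Each cell has at most $\Delta=\Delta(n)$ neighbours, and the cells meeting a connected set form a connected graph.

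We identify a set of cells with its union, and write $|X|$ for the number of cells in $X$. Let $X^+$ consist of the cells of $X$ and their neighbours. A \emph{cut} is a pair $(X,Y)$ of sets of cells with $X^+\subset Y$. We attach to it the set
\[\A(X,Y)=Y\setminus g^{-T}(X),\]
and the number $\mathfrak n(X,Y)$ of surviving hubs in this set. Since $g$ preserves volume,
\begin{equation}\label{flux}
\vol\A(X,Y)\ge\vol(Y)-\vol(X)\ge cV\,|Y\setminus X|.
\end{equation}
We want the hubs to reflect this inequality for all cuts at once.

Divide the torus into equal cubes $\Pi$ of side $e^{O(T)}$ and volume at least $V$. We take the side larger than the diameters of the cells and of their preimages under $g^T$. Call a cube \emph{bad} if it meets $Z$. The number of bad cubes is bounded.

Let $\mathcal C_\Pi$ be the set of cells meeting $\Pi$ or $g^T(\Pi)$. It has $e^{O(T)}$ elements and at most two connected components. Each cell belongs to at most $2^{n+1}$ of these sets. For a cut, put
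\[\A_\Pi=\Pi\cap\A(X,Y),\qquad p_\Pi=|\mathcal C_\Pi\cap(Y\setminus X)|.\]
The set $\A_\Pi$ depends only on the traces of $X$ and $Y$ on $\mathcal C_\Pi$. Removing $p$ cells from $\mathcal C_\Pi$ leaves at most $2+\Delta p$ components. If the removed cells are those of $Y\setminus X$, each component lies inside $X$ or outside $Y$. Consequently there are at most $4e^{O(T)p}$ possible sets $\A_\Pi$ with $p_\Pi=p$. If $p_\Pi=0$, then $\A_\Pi$ is empty or equal to $\Pi$.

Let $\eps_0\in(0,1)$ be a small constant. For a cube that is not bad, let $\mathcal E_\Pi$ be the event that, for some cut, $\A_\Pi$ is poor and $\vol\A_\Pi\ge\eps_0V\max(p_\Pi,1)$. By \eqref{poor}, and because $m=T^2$,
\[\mathbf P(\mathcal E_\Pi)\le\sum_{p\ge0}8e^{O(T)p}e^{-\eps_0m\max(p,1)/16}\le e^{-cT^2}.\]
This event depends only on the hubs within $e^{O(T)}$ of $\bigcup_{|j|\le2T}g^j(\Pi)$. Take as coordinates the restrictions of the Poisson process to the cubes. Each event then shares a coordinate with at most $e^{O(T)}$ others. By the local lemma, we can fix a realization in which no $\mathcal E_\Pi$ occurs.

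For every cut and every cube that is not bad, $\A_\Pi$ now contains at least
\[\frac m{4V}\big(\vol\A_\Pi-\eps_0Vp_\Pi\big)\]
surviving hubs. Sum over the cubes, and use \eqref{flux} and $\sum_\Pi p_\Pi\le2^{n+1}|Y\setminus X|$. For $\eps_0$ small and $T$ large we obtain
\begin{equation}\label{cuts}
\mathfrak n(X,Y)\ge cm\,|Y\setminus X|-b\ge2\Delta\,|Y\setminus X|-b.
\end{equation}
Here $b$ is bounded, and it can be replaced by $0$ if $\A(X,Y)$ meets no bad cube.

\step{Step 4: removing the error term.}
Call a cell \emph{good} if it meets the complement of $B(F,R_1)$, where $R_1$ is bounded and will be chosen large. We claim that every cut satisfies
\begin{equation}\label{goodcuts}
\mathfrak n(X,Y)\ge\Delta\cdot\#\{\text{good cells in }Y\setminus X\}.
\end{equation}
This follows from \eqref{cuts} if $|Y\setminus X|\ge b$. Otherwise, $Y\setminus X$ is covered by a bounded number of disjoint balls of bounded radius. The complement of these balls is connected, since $n\ge2$. So the cells meeting it are all in $X$ or all outside $Y$. Hence either $Y$ or the complement of $X$ has a bounded number of cells.

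Say that two cells are \emph{linked} if they are adjacent, or if one meets the image of the other under $g^T$.
\begin{itemize}
\item If $|Y|$ is bounded, let $W$ be the union of the linked components of $Y$ that meet a bad cube. Put $X'=X\setminus W$ and $Y'=Y\setminus W$.
\item In the other case, let $W$ be the union of the linked components of the complement of $X$ that meet the image of a bad cube under $g^T$. Put $X'=X\cup W$ and $Y'=Y\cup W$.
\end{itemize}
In both cases $(X',Y')$ is a cut, and $Y'\setminus X'=(Y\setminus X)\setminus W$. Also $\A(X',Y')$ is contained in $\A(X,Y)$ and meets no bad cube.

Every cell of $W$ is reached from $Z$ by a bounded number of links, and $g$ sends $F$ to within a bounded distance of $F$. So $W$ contains no good cell if $R_1$ is large. Applying \eqref{cuts} to $(X',Y')$ with $b=0$ proves \eqref{goodcuts}.

\step{Step 5: a permutation of hubs.}
Form a network with three nodes $Q^1,Q^2,Q^3$ for each cell $Q$, and the following arcs:
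\begin{itemize}
\item an arc of infinite capacity from $Q^1$ to $\tilde Q^2$, for each $\tilde Q\in Q^+$;
\item an arc of infinite capacity from $Q^2$ to $Q^3$, with lower bound $\Delta$ if $Q$ is good;
\item for each surviving hub $v\in Q$ with $g^T(v)\in\tilde Q$, an arc of capacity $1$ from $Q^3$ to $\tilde Q^1$.
\end{itemize}
All other lower bounds are zero. Consider a set of nodes whose leaving capacity is finite. Let $X$ and $Y$ be the sets of cells whose first and third nodes, respectively, belong to it. Then $(X,Y)$ is a cut and the leaving capacity is $\mathfrak n(X,Y)$. The entering arcs with a positive lower bound correspond to good cells of $Y\setminus X$. By \eqref{goodcuts}, Hoffman's theorem applies.

Keep the hubs whose arcs carry the resulting circulation. Matching incoming and outgoing units at each node gives a permutation $\sigma$ of these hubs, such that the cells of $\sigma(v)$ and $g^T(v)$ are equal or adjacent. Each good cell contains at least $\Delta$ of these hubs.

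\step{Step 6: a single cycle.}
Composing $\sigma$ on the left with the transposition of two hubs in different cycles merges these cycles. We first do so inside the cells, until all hubs of any one cell lie in the same cycle. This does not change the cell of any $\sigma(v)$.

The good cells form a connected graph. Choose a spanning tree, and assign to each of its edges one hub in each of the two cells, never using a hub twice. Go through the edges, transposing the two hubs whenever they lie in different cycles.

One cycle now visits all the good cells. The cell of $\sigma(v)$ is at most two steps from that of $g^T(v)$. So their Riemannian distance is at most $6$, and the route from $v$ to $\sigma(v)$ exists.

Choose a hub $v_0$ of this cycle in the cell of $x_*$. Follow the routes around the cycle from $v_0$ to $\sigma^{-1}(v_0)$, and then the route from $\sigma^{-1}(v_0)$ to $x_*$, which exists for the same reason. This defines $(h_i)$. Property (a) was proved in Step 1. Two of the routes used are consecutive or have no common hub, so (b) follows from Step 1 and the absence of conflicts. Property (c) holds because the cells have diameter $e^{O(T)}$.
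\end{proof}

\section{Proof of the perturbation lemma (Lemma~\ref{perturb})}\label{secproof}

\step{Step 1: choice of the parameters.}
By Lemma~\ref{periodic}, there is a hyperbolic periodic orbit whose measure is $\eps/4$-close to $\mu$. By (G3), it lies in a horseshoe $\Lambda$. This horseshoe contains periodic orbits of arbitrarily large period whose measures are $\eps/2$-close to $\mu$.

Choose $\delta$ so that composing $f$ with at most five small maps stays in the interior of $\mathcal V$, and in a neighbourhood of $f$ where $\Lambda$ is structurally stable \cite[Theorem 18.2.1]{KH}. We take the latter so small that the conjugacies move points by less than an expansivity constant of $f$ near $\Lambda$. This fixes $M$ and $\theta$.

Next fix a large $T$, and the constant $K$ of Proposition~\ref{net}. Let $R$ be given by Proposition~\ref{catch} for $\eps/4$ and $4K$; we may assume $\eps<1/10$. Fix $L$ large in terms of all these constants. Put $K'=2M^TK$, and choose $\ell$ so that $(\theta\ell)^n$ exceeds the number of integer points of norm at most $K'L$. Finally, choose a periodic orbit $\gamma\subset\Lambda$ of period greater than $\ell+2T$, with $\dist(\mu_\gamma,\mu)<\eps/2$.

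Let $N$ be large, put $r=L/N$, and let $g$ be the map of Section~\ref{secnet} at scale $r$. Let $(\gamma_t)$ be the continuation of $\gamma$ for $g$. As $N\to\infty$, $g$ tends uniformly to $f$, so $(\gamma_t)$ tends to $\gamma$ by expansivity. From now on we use grid units, so that $r$ becomes $L$.

\step{Step 2: the cycle and its entrance.}
Put $c_t=P_N(\gamma_t)$, and apply Lemma~\ref{funnel} to $A_t=Dg(\gamma_{t-1})$, $1\le t\le\ell$. The set $S_0$ contains a vector of norm greater than $K'L$. Following it through the sets $S_t$ gives integer vectors $v_t$, ending with $0$, such that
\[|A_t(v_{t-1}+w_t)-v_t|_\infty\le\tfrac{1+\theta}2.\]
Keep the part that runs from the last vector of norm greater than $K'L$ to the next zero vector, and renumber it $v_0,\dots,v_q=0$. All these vectors have norm at most $CK'L$. Put
\[\Omega=\{c_t\}_t\cup\{c_t+v_t\}_{0\le t\le q},\qquad x_*=c_0+v_0.\]

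We define bumps, supported within $L/10$ of $\Omega$, which make $(c_t)$ a closed path and $(c_t+v_t)$ a path ending on it. Consider the passage from $t-1$ to $t$, and let $R_2=\theta/(4\beta)$.
\begin{itemize}
\item Suppose $1\le t\le q$ and $|v_{t-1}|\le R_2$. Use one bump of radius $4R_2$, which translates both $c_{t-1}$ and $c_{t-1}+v_{t-1}$ by $g^{-1}(c_t)-c_{t-1}+w_t$. This vector has norm at most $C$. By \eqref{flat}, the two images under $g$ are then within $\theta/2$ of $c_t+A_tw_t$ and $c_t+A_t(v_{t-1}+w_t)$. So both required arrows exist.
\item Suppose $1\le t\le q$ and $|v_{t-1}|>R_2$. Use two bumps of radius $\min(|v_{t-1}|,L)/10$, sending the two points to $g^{-1}(c_t)$ and $g^{-1}(c_t+v_t)$. By \eqref{flat}, the displacements are at most $C(1+\beta|v_{t-1}|)$. Their ratio to the radius is at most $C(1/R_2+\beta K')$.
\item For the other values of $t$, send $c_{t-1}$ to $g^{-1}(c_t)$ by a bump of radius $L/10$.
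\end{itemize}
As $\beta=e^{-T^2}$ and $K'=e^{O(T)}$, all these bumps are small when $T$ is large.

\step{Step 3: a dense orbit leading to the entrance.}
For $N$ large, the points $\gamma_t$ are arbitrarily far, in grid units, from one another and from $F$. For $1\le t\le T$, the distance from $g^{-t}(x_*)$ to $\gamma_{-t}$ lies between $2KL-\sqrt n$ and $e^{O(T)}L$. The only point of $\Omega$ near $\gamma_{-t}$ is $c_{-t}$. So Proposition~\ref{net} applies to $\Omega$ and $x_*$.

Round the resulting sequence to the grid. This gives a pseudo-orbit $H=(h_i)$ ending at $x_*$, with jumps at most $CT^{-1/n}L+C$. Its points other than $x_*$ are at least $9L/10$ from one another and from $\Omega$. At each of them, use a bump of radius $L/4$ sending $h_i$ to $g^{-1}(h_{i+1})$.

These bumps are small, and their supports are disjoint from one another and from those of Step 2. Let $\psi$ be the product of all the bumps, and put $g_1=g\circ\psi$. Then $H$ is a segment of orbit of $g_1$.

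\step{Step 4: conclusion.}
We apply Proposition~\ref{catch} to $g_1$ and $H$, with the parameters $\eps/4$, $4K$, $L/2$ and $\Sigma=F\cup\gamma$. For $N$ large, $g_1$ is uniformly close to $f$, and $O$ contains $\Omega$ and the neighbourhood of $F$ excluded in Proposition~\ref{net}(c). So conditions (a) and (b) hold. On $B(h_i,L/8)$, for $h_i\ne x_*$, the map $g_1$ is a translation followed by $g$. By \eqref{modulus}, the error in condition (c) is at most $CR^2/L+o(1)$, which is less than $\theta/4$.

We obtain a map $g_1\circ\phi$ in whose graph at least $(1-\eps)N^n$ vertices have a path to $H$. The path $H$ leads to $x_*$. Since $\phi$ is the identity on $O$, the arrows of Step 2 are still present, and lead from $x_*$ to the closed path $\omega=(c_t)$.

Lemma~\ref{slack} turns $\omega$ into a cycle attracting all these vertices, for an open set of maps. We have used five small maps, so this open set meets the interior of $\mathcal V$. Finally $\mu_\omega\to\mu_\gamma$ as $N\to\infty$. This proves Lemma~\ref{perturb}.\qed

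\appendix

\section{Proof of Lemma~\ref{periodic}}\label{appper}

We adapt the argument of \cite{ABC}. Let $\mathcal P(f)$ be the closure of the set of measures carried by hyperbolic periodic orbits of $f$. It is lower semicontinuous in $f$, hence continuous at a generic $f$. Fix such an $f$ satisfying (G2) and (G3). Then $\mathcal P(f)$ contains every limit of hyperbolic periodic measures of maps tending to $f$.

The word ``hyperbolic'' can be dropped from the last sentence. Indeed, Lemma~\ref{bump} allows us to change the derivative slightly along a periodic orbit. This makes the orbit hyperbolic, unless $n=2$ and it is elliptic. In that case, make the return derivative a rotation of finite order $j$, up to conjugacy. A point at a small distance $\rho$ from the orbit then comes back after $j$ turns with error $o(\rho)$ and derivative $\Id+o(1)$. In between, it stays at distance at least a fixed multiple of $\rho$ from its initial position. One more bump closes its orbit and makes it hyperbolic.

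By (G2), $\mathcal P(f)$ thus contains all ergodic measures. It remains to show that it is convex. For this it is enough to show that it contains $(\mu_p+\mu_q)/2$, for any two distinct hyperbolic periodic orbits $p$ and $q$. We may assume $\dim W^u(p)+\dim W^s(q)\ge n$.

Hayashi's connecting lemma, in its conservative version \cite{Hay,WX}, has the following consequence. If the closures of $W^u(p)$ and $W^s(q)$ share a nonperiodic point, an arbitrarily small conservative perturbation makes these manifolds meet. By (G3), it applies to $f$. By Lemma~\ref{bump} we can make the intersection transverse, hence persistent. Pass to a nearby map satisfying (G3), and apply the connecting lemma again in the other direction. We get a map arbitrarily close to $f$ with points
\[x\in W^u(p)\cap W^s(q),\qquad y\in W^u(q)\cap W^s(p).\]

By the local product structure at $q$, there are orbit segments of all large lengths in an arithmetic progression which follow the forward orbit of $x$ and then the backward orbit of $y$, ending near $y$. The precision tends to $0$ as the length grows. Likewise there are segments from $y$ to $x$ passing near $p$. Take one of each, with ratio of lengths tending to $1$.

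The points $x$ and $y$ are isolated in the closure of the two heteroclinic orbits. So the segments meet fixed balls around $x$ and $y$ only at their ends. Two bumps in these balls, of size tending to $0$, close the segments into a periodic orbit. Its measure tends to the mean of the measures of the continuations of $p$ and $q$.\qed

\section{Proof of Lemma~\ref{distortion}}\label{appdist}

Let $\mathcal Z$ be a maximal $s$-separated subset of $\T^n$. Attach to its points independent random pairs $(b_z,P_z)$, uniform in the ball of radius $\kappa$ of $\R^n\times\mathfrak{sl}_n(\R)$. Let $\phi_z$ be the bump of radius $6s$ centred at $z$, with parameters $(sb_z,P_z)$. Split $\mathcal Z$ into $C_n$ classes within which the supports are disjoint, and let $\phi$ be the composition of the $\phi_z$, class by class.

For a small constant $\kappa$, every realization of $\phi$ is small and satisfies $\|D^2\phi\|\le C/s$. Moreover, $\phi$ and all partial compositions move points by at most $s$. The germ of $\phi^{\pm1}$ at a point depends only on the variables attached within $10s$ of it. Put $g=f\circ\phi$.

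Call $x$ \emph{remote} if $d(x,F)\ge R_0s$. Consider a point $w$ within $20s$ of one of the first $T$ iterates of a remote point, for some realization. By \eqref{nonrec}, if $R_0$ is large, the points $g^t(w)$, $|t|\le T$, are more than $100s$ apart for every realization. Along the orbit of $w$, in either direction of time, each step therefore uses variables that have not been used before.

\step{Step 1: one orbit.}
Fix such a point $w$ and a unit vector $v$, and let $X_t=\log|Dg^t(w)v|$. The transition law of the position, the direction of the vector and the increment of $X_t$ depends on the past only through the current position and direction.

At a given step, choose $z\in\mathcal Z$ within $s$ of the current position, and condition on all the variables except $(b_z,P_z)$. The bump $\phi_z$ is applied at a point $z+s\zeta$ with $|\zeta|\le2$, where it is affine. For a unit vector $v'$, the map
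\[(b,P)\longmapsto(e^P\zeta+b,\ e^Pv')\]
is a submersion at $(0,0)$, uniformly in $\zeta$ and $v'$. So the law of its value dominates $c$ times the Lebesgue measure on a ball of fixed radius about $(\zeta,v')$. In polar coordinates, it dominates $c$ times a product probability under which the logarithm of the length is uniform on $[-c,c]$ and independent of the position and direction. The remaining bumps and $f$ add to this logarithm only a function of the position and direction.

We can thus realize the process with independent coins, each with probability $c$ of success. At each success, $X_t$ receives an extra increment which is uniform on $[-c,c]$ and independent of everything else.

Let $j=\lceil\log^3T\rceil$. Among $j$ steps there are at least $cj/2$ successes, except with probability $e^{-c'j}$. The sum of the corresponding uniform variables has density at most $C/\sqrt j$. So, conditionally on the process up to time $t$,
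\[\mathbf P\big(|X_{t+j}|\le11n\log T\big)\le e^{-c'j}+C\log T/\sqrt j\le1/2\]
for $T$ large. Therefore
\begin{equation}\label{oneorbit}
\mathbf P\big(|X_t|\le11n\log T\text{ for }0\le t\le T/2\big)\le2^{-T/(3j)}.
\end{equation}
The same argument applies to $g^{-1}$.

\step{Step 2: nearby orbits.}
Suppose that $D_T(g,x)\le2T^{10}$ and $d(x,y)\le T^{-30}s$. For $s$ small we claim that
\begin{equation}\label{nearby}
D_T(g,y)\le2D_T(g,x),\qquad d(g^t(x),g^t(y))\le4T^{-20}s\quad(0\le t\le T).
\end{equation}
We argue by induction on time, for all points of the segment $[x,y]$ together. As long as the bound on distances holds, the derivatives along the two orbits differ by at most $CT^{-20}$. Expanding the products shows that their norms are at most $(1+CT^{-10})^TD_T(g,x)\le2D_T(g,x)$. Integrating along the segment gives the next bound on distances.

\step{Step 3: all orbits.}
Let $\mathcal Y$ be a maximal $T^{-30}s$-separated set of remote points. By \eqref{nearby}, it is enough to find a realization with $D_T(g,y)>2T^{10}$ for all $y\in\mathcal Y$.

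The \emph{itinerary} of $y$ is the list of the sets $\mathcal Z\cap B(g^t(y),10s)$, $0\le t<T$. Let $\mathcal E_{y,I}$ be the event that $y$ has itinerary $I$ and that $D_T(g,y)\le2T^{10}$. It is determined by the variables listed in $I$, and there are at most $CT$ of them.

Fix $z\in\mathcal Z$. The sum of the probabilities of the events involving $z$ is the expected number of points $y\in\mathcal Y$ such that $D_T(g,y)\le2T^{10}$ and $g^t(y)\in B(z,10s)$ for some $t<T$. The balls $B(y,T^{-30}s/2)$ are disjoint. By \eqref{nearby}, for such $y$ and $t$, the map $g^t$ sends this ball into $B(z,20s)$. Every point $w$ of the image satisfies the condition in \eqref{oneorbit}, either for $g$ or for $g^{-1}$. Here we use that $\|A^{-1}\|\le\|A\|^{n-1}$ when $|\det A|=1$.

Since $g$ preserves volume, Fubini's theorem bounds this expected number by $CT^{30n+1}2^{-T/(3j)}$. Each event involves at most $CT$ variables, and $T^{30n+2}2^{-T/(3j)}\to0$. For $T$ large, the local lemma gives a realization in which no $\mathcal E_{y,I}$ occurs.\qed

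\end{document}
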